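# Exact constraint counting from angular fluctuations in network glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective constraints of a network glass are usually identified by comparing the widths of its bond angle distributions with an empirical threshold. It is shown that these widths obey an exact law in a valence force field model with frozen generic disorder, treated without any expansion in the atomic displacements. At low temperature, a constraint of stiffness $k$ has a thermal variance $wk_BT/k$ and a static variance $(1-w)k_BT_f/k$, where $T_f$ is the fictive temperature. The weights $w$ add up to the number of *independent* constraints, and the mean error vanishes uniformly in the size and topology of the network. A second sum rule, with an explicit error bound, holds at all temperatures and for arbitrary stiffnesses, and derives temperature-dependent constraint counting from the partition function. Consequences are drawn for oxygen bending in silica and germania and for stressed Ge–Se glasses.

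PACS numbers: 61.43.Fs

Tetrahedral oxides and chalcogenides are built from the same unit, yet they differ widely in their ability to form glasses. Rigidity theory [1] addresses such differences by comparing the number $n_c$ of stretching and bending constraints per atom with the three available degrees of freedom. Every AX$_2$ network would have $n_c=3.67$, and the optimal value $n_c=3$ is recovered for SiO$_2$ and GeO$_2$ when oxygen bending is left out [2].

Bauchy, Micoulaut, Celino and Massobrio [3] gave this procedure an atomic-scale basis. They measured the standard deviations of partial bond angle distributions (PBADs) in molecular dynamics, and read narrow distributions as intact constraints and broad ones as broken. They found broad oxygen angles in the oxides, and germanium angles that broaden in stressed rigid Ge$_x$Se$_{1-x}$. The method has since been extended to individual angles followed in time and to liquids [4,5]. Its boundary between intact and broken, about $17^\circ$, is read from histograms [5]. It does not tell whether an intact constraint is independent or redundant.

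Analytical results are available for linearized networks, where self-stresses lower the thermal energy of a spring [6] and store frozen misfit energy [7]. Near or below the rigidity threshold, however, linearization is uncontrolled. Floppy modes have large amplitudes, the harmonic approximation fails near singular configurations [8], and the smallest nonzero frequency can vanish as the system grows. Thermodynamic theories of rigidity [9–11] therefore take as an input the rule that each effective constraint removes one degree of freedom.

In this Letter we prove this rule for a nonlinear network and express the count through measurable variances. First, we obtain the thermal and static variance of the individual constraints, uniformly in system size. This gives a count without a threshold that also handles redundancy. Second, we show that the free energy is determined, up to a bounded amount per atom, by an independent set of constraints selected in order of stiffness. This treats redundant and thermally broken constraints together.

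Our analysis is based on the following model. Each of $N$ atoms is confined to a cube of side $\ell$ around its own site, which represents its cage. Let $Q$ be the product of the cubes and $\mu$ the uniform probability on $Q$. There are $M$ constraints, at most one per bond or angle, with energy

$$U(x)=\tfrac12\sum_a k_a\,[q_a(x)-y_a]^2 .\tag{1}$$

Here $q_a$ is a bond length, a bond angle, or a Keating coordinate [12], namely $\frac12|x_i-x_j|^2$ or $(x_i-x_0)\cdot(x_j-x_0)$. The atoms of a constraint stay within a distance $b\ge\ell$ of each other throughout $Q$. Boundaries are free and the topology is arbitrary.

The rest values $y_a$ equilibrate together with the atoms at $T_f$, with weight $e^{-U/k_BT_f}\mu(dx)\,dy$, and are then frozen. Equivalently,

$$y_a=q_a(X)+(k_BT_f/k_a)^{1/2}g_a ,\tag{2}$$

where $X$ is drawn from $\mu$ and the $g_a$ are independent standard Gaussians. The first term makes the geometry generic, as assumed in rigidity analysis [13]. The second is a random misfit of the kind used in Ref. [7]. We write $\langle\cdot\rangle$ for the thermal average at temperature $T$ and $\mathbb E$ for the average over $X$ and $g$.

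Put $t=k_BT$, $\tau=T_f/T$, $f_a=\sqrt{k_a}\,q_a$ and $e_a=\sqrt{k_a/t}\,(q_a-y_a)$. The total and thermal variances, in units of $k_BT/k_a$, are

$$u_a=\mathbb E\langle e_a^2\rangle,\qquad v_a=\mathbb E\big[\langle e_a^2\rangle-\langle e_a\rangle^2\big].$$

The first is the model counterpart of a squared PBAD width, with deviations measured from the rest value. The second is the fluctuation in time of one angle, as followed in Ref. [4]. Their difference is the static variance.

Let $J=\partial f/\partial x$ be the rigidity matrix. Its rows are polynomial up to scalar factors, so the rank of any set of rows is constant outside a null set. Independence will refer to this generic rank, and $r$ is the rank of all the constraints. Let $\Pi$ be the orthogonal projector on the space of self-stresses $\mathcal S=\ker J(X)^{T}$, and define

$$w_a=1-\mathbb E\,\Pi_{aa},\qquad 0\le w_a\le1,\qquad \sum_a w_a=r .$$

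A constraint has $w_a=1$ exactly when it takes part in no self-stress.

A total width cannot determine $r$ in general. At $T=T_f$, the Gibbs measure is the conditional law of $X$ given $y$, so $(x,y)$ and $(X,y)$ have the same law. This is Nishimori's identity [14]. It gives $u_a=1$ for every constraint, and it shows that the disorder-averaged PBADs are those of $\mu$, *whichever constraints are present*. The information lies in the way the variance is divided.

**Theorem 1.** *Let the sites be distinct points of a cubic grid of fixed, arbitrarily fine mesh, and let the $k_a$ belong to a fixed finite set. Fix $\ell$, $b$ and $\tau>0$. For every $\delta>0$ there is a $T_0>0$ such that, for $T<T_0$ and for every network of any size,*

$$\sum_a\Big(|v_a-w_a|+|u_a-w_a-\tau(1-w_a)|\Big)\le\delta M .\tag{3}$$

In physical units, all but a vanishing fraction of the constraints obey

$$\sigma_{a,\rm th}^2\simeq w_a\frac{k_BT}{k_a},\qquad \sigma_{a,\rm st}^2\simeq(1-w_a)\frac{k_BT_f}{k_a}.\tag{4}$$

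For linear $f$ these are the elementary relations behind Refs. [6,7]. The new content is that they hold in the nonlinear network with $T_0$ independent of $N$, whether it is floppy, isostatic or stressed. We write $o(M)$ for a quantity whose ratio to $M$ tends to zero as $T\to0$, uniformly over networks. The stiffnesses can be eliminated from Eq. (4), which gives

$$r=\sum_a\frac{T_f\,\sigma_{a,\rm th}^2}{T_f\,\sigma_{a,\rm th}^2+T\,\sigma_{a,\rm st}^2}+o(M).\tag{5}$$

Indeed, each ratio lies in $[0,1]$, and it differs from $w_a$ by at most a $\tau$-dependent constant times the corresponding term of Eq. (3). Equation (5) contains neither a threshold nor a force constant.

The proof has three steps. We treat a finite cluster, bracket the full network between free and pinned clusters, and extract the variances by convexity. Below, $h$ is the differential entropy and $K(\cdot\|\cdot)$ the relative entropy. The first step is related to the small-noise limits of estimation theory [15].

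**Lemma.** *Let $\varphi$ be a bounded map from a cube to $\mathbb R^m$, smooth and of constant rank $\rho$ on an open set of full measure. Let $X$ be uniform in the cube, and let $\Pi$ project on the orthogonal complement of the range of $d\varphi(X)$. If $\xi,\xi'$ are nondegenerate centred Gaussian vectors independent of $X$, then*

$$\lim_{t\to0}K\big(\varphi(X)+\sqrt t\,\xi\,\big\|\,\varphi(X)+\sqrt t\,\xi'\big)=\mathbb E\,K(\Pi\xi\|\Pi\xi'),$$

*where the last relative entropy is taken at fixed $X$.*

*Proof.* By the constant rank theorem, the law $\lambda$ of $\varphi(X)$ has a density with respect to $\rho$-dimensional area on a countable union of smooth manifolds. We use the standard blow-up theorem for such measures [16]. At $\lambda$-almost every $z$, the measures $t^{-\rho/2}\lambda(z+\sqrt t\,\cdot)$ converge locally to $\theta(z)$ times Lebesgue measure on the tangent plane, with $0<\theta(z)<\infty$. At $z=\varphi(X)$ this plane is almost surely the range of $d\varphi(X)$. Since the density is finite, balls of radius $R$ around $z$ have mass at most $C(z)R^\rho$. The convergence therefore extends to Gaussian test functions.

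Let $p,p'$ be the two densities being compared. It follows that $t^{(m-\rho)/2}p(z+\sqrt t\,\xi)$ tends to $\theta(z)$ times the density of $\Pi\xi$, and similarly for $p'$. The factor $\theta$ cancels in $\Lambda=\ln(p/p')$, which thus converges almost surely to the log-likelihood ratio of the projected Gaussians.

Finally, $\mathbb Ee^{-\Lambda}\le1$. By joint convexity, $\mathbb Ee^{\alpha\Lambda}=\int p^{1+\alpha}p'^{-\alpha}$ is at most the same integral for $\xi$ and $\xi'$ alone. That integral is independent of $t$ and finite for small $\alpha>0$. Hence $\Lambda$ is uniformly integrable, and its mean converges. ∎

*Proof of Theorem 1.* Give each constraint an independent centred Gaussian pair $(\xi_a,\zeta_a)$, with covariance taken from a fixed finite list of positive definite matrices. For two such assignments, primed and unprimed, set

$$\mathcal K=K\big((f(X)+\sqrt t\,\xi,\ \zeta)\,\big\|\,(f(X)+\sqrt t\,\xi',\ \zeta')\big),$$

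$$\mathcal K_0[\mathcal S]=K\big((\Pi\xi,\zeta)\,\|\,(\Pi\xi',\zeta')\big).$$

We claim that

$$\mathcal K=\mathbb E\,\mathcal K_0[\mathcal S]+o(M).\tag{6}$$

Cut the grid into boxes of side $L$. A constraint is *crossing* if its sites lie in more than one box, and its atoms are then *border* atoms. Averaging over translations of the boxes shows that they can be placed with $M_\times\le3bM/L$ crossing constraints.

Discarding the first components of the crossing constraints can only lower $\mathcal K$. Revealing the positions of the border atoms can only raise it. In both cases the boxes become independent, so the relative entropy is a sum over boxes plus purely Gaussian terms from the crossing constraints.

The Lemma applies to each box with $\varphi=(f,0)$, after rescaling $\zeta$ by $\sqrt t$. In the pinned case it applies for almost every position of the border atoms. Dominated convergence allows us to average over these positions, because each term is bounded by the relative entropy of the noises. At fixed $L$ there are only finitely many kinds of box, so the convergence is uniform:

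$$\mathbb E\,\mathcal K_0[\mathcal S_-]-o(M)\le\mathcal K\le\mathbb E\,\mathcal K_0[\mathcal S_+]+o(M).$$

Here $\mathcal S_-$ consists of the self-stresses that vanish on crossing constraints. The space $\mathcal S_+$ consists of the tensions that balance on every atom except possibly the border atoms.

We have $\mathcal S_-\subset\mathcal S\subset\mathcal S_+$, and $\mathcal K_0$ increases with the subspace. There are at most $3M_\times$ border atoms, so $\mathcal S_-$ is cut out of $\mathcal S_+$ by at most $M_\times+9M_\times$ linear conditions. Moreover $2\mathcal K_0=\sum_j(\nu_j-1-\ln\nu_j)$, where the $\nu_j$ are the generalized eigenvalues of the two restricted covariances. They lie in a fixed compact subset of $(0,\infty)$, and they interlace when one dimension is removed. Thus $\mathcal K_0[\mathcal S_+]-\mathcal K_0[\mathcal S_-]=O(M_\times)$. Letting $T\to0$ and then $L\to\infty$ proves Eq. (6).

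Now let $D,G$ be positive diagonal matrices with entries in a fixed finite set, and let $D_{\mathcal S},G_{\mathcal S}$ be their compressions to $\mathcal S$. Let $p_D$ be the density of $f(X)+\sqrt t\,D^{1/2}g$. Taking $\xi,\xi'$ with covariances $D,G$, and $\zeta,\zeta'$ standard and independent of them, Eq. (6) gives

$$K(p_D\|p_G)=\tfrac12\mathbb E\Big[{\rm Tr}\,G_{\mathcal S}^{-1}D_{\mathcal S}-(M-r)+\ln\frac{\det G_{\mathcal S}}{\det D_{\mathcal S}}\Big]+o(M).$$

Next fix a number $d$ larger than all the entries. Take $\xi=D^{1/2}g+(d-D)^{1/2}\zeta$, with $\zeta$ standard and independent of $g$. Let $\xi',\zeta'$ be independent with the same marginals. Then $\mathcal K$ is a mutual information, and Eq. (6) reads

$$h(p_d)-h(p_D)=\tfrac12\big[(M-r)\ln d-\mathbb E\ln\det D_{\mathcal S}\big]+o(M).$$

Combining the two relations,

$$-\!\int\! p_D\ln p_G=c+\tfrac12\mathbb E\big[\ln\det G_{\mathcal S}+{\rm Tr}\,G_{\mathcal S}^{-1}D_{\mathcal S}\big]+o(M),\tag{7}$$

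where $c$ does not depend on $D$ or $G$. Now $p_G\prod_a(2\pi tG_a)^{1/2}$ is the partition function with stiffnesses $k_a/G_a$, as a function of the scaled rest values. Equation (7) therefore gives free energy differences up to $o(M)$.

For the last step, fix a small $\eta>0$ and deterministic signs $\epsilon_a=\pm1$. The errors above are uniform in these signs. First take $D=\tau$, and change $G$ from $1$ to $G_a=(1-\eta\epsilon_a)^{-1}$. The logarithm of the partition function changes by

$$\ln\Big\langle\exp\Big(\frac\eta2\sum_a\epsilon_ae_a^2\Big)\Big\rangle\ge\frac\eta2\sum_a\epsilon_a\langle e_a^2\rangle .$$

Averaging, and expanding Eq. (7) to first order in $\eta$, we find

$$\frac\eta2\sum_a\epsilon_au_a\le\frac\eta2\sum_a\epsilon_a\big[w_a+\tau(1-w_a)\big]+O(\eta^2M)+o(M).\tag{8}$$

Second, take $G=1$, and change $D_a$ from $\tau$ to $(\sqrt\tau+\eta\epsilon_a)^2$ at fixed $X$ and $g$. This replaces $e_a$ by $e_a-\eta\epsilon_ag_a$. By Jensen's inequality, the logarithm of the partition function changes by at least $\eta\sum_a\epsilon_ag_a\langle e_a\rangle-\eta^2|g|^2/2$. Gaussian integration by parts gives

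$$\mathbb E\,g_a\langle e_a\rangle=\sqrt\tau\,(v_a-1).\tag{9}$$

By Eq. (7), the mean change is $-\frac12\sum_a(D_a-\tau)(1-w_a)+o(M)$. Hence

$$\eta\sqrt\tau\sum_a\epsilon_a(v_a-w_a)\le O(\eta^2M)+o(M).\tag{10}$$

In each of Eqs. (8) and (10), choose $\epsilon_a$ to be the sign of the corresponding discrepancy and divide by $\eta$. Letting $T\to0$ and then $\eta\to0$ proves Eq. (3). ∎

Theorem 1 concerns stiff constraints. To include broken ones, we now allow arbitrary sites, stiffnesses and temperatures, and use Keating coordinates. Define an onset temperature by $k_B\Theta_a=k_ab^2\ell^2$, which is the energy scale for moving an atom across its cage. Let $r(T)$ be the rank of the constraints with $\Theta_a>T$, and set

$$W(T)=\max_{A\ \rm independent}\ \sum_{a\in A}\ln\frac{\Theta_a}{T}=\int_T^\infty r(T')\frac{dT'}{T'} .$$

The second equality holds because a maximizing set is found by the greedy algorithm, which takes independent constraints in order of decreasing $\Theta_a$ [17].

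**Theorem 2.** *Let $\Phi=\mathbb E\ln\int e^{-U/k_BT}d\mu$. For every network, every $T>0$ and every $\tau\ge0$,*

$$-3N\ln144-\Big(1.2+\frac\tau2\Big)M\ \le\ \Phi+\tfrac12W\ \le\ 3N\ln\frac{28\,b}{\ell}.\tag{11}$$

*Let $R(T)=\sum_a[u_a+\tau(v_a-1)]$. At fixed $\tau$, for any $T_1<T_2$,*

$$\left|\int_{T_1}^{T_2}\big[R(T)-r(T)\big]\frac{dT}{T}\right|\le6N\ln\frac{4032\,b}{\ell}+(2.4+\tau)M .\tag{12}$$

Without misfit ($\tau=0$), $R$ is the sum of the total variances $u_a$. In equilibrium ($\tau=1$), it is the sum of the thermal variances $v_a$. The bound in Eq. (12) does not grow with the temperature window, so the logarithmic averages of $R$ and $r$ differ by $O[(N+M)/\ln(T_2/T_1)]$.

For this model, Eq. (12) derives the stepwise count of Gupta and Mauro [10], with a rank in place of the Maxwell number. Equation (11) shows that the greedy entropy rule of the distance constraint model [11], proposed there as an upper estimate, is accurate from both sides up to a bounded amount per atom.

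*Proof.* We first bound the minors of the rigidity matrix, using integrality in the spirit of Lück [18]. For an independent set $A$, choose a minor $\Delta(x)$ of order $|A|$ of $\partial q_A/\partial x$ that is not identically zero. It is a homogeneous polynomial of degree $|A|$ with integer coefficients.

If $s$ is uniform on an interval of length $\ell$, then $\mathbb E\ln|s-z|\ge\ln(\ell/2e)$ for every complex $z$. Factor $\Delta$ in its first variable, apply this bound, and repeat with the leading coefficient. The process ends with a nonzero integer, and the degrees add up to $|A|$. Thus

$$\mathbb E\ln|\Delta(X)|\ge|A|\ln(\ell/2e).\tag{13}$$

Complete $q_A$ by the $3N-|A|$ Cartesian coordinates that do not label columns of the minor. The resulting map has Jacobian $\pm\Delta$. By Bézout's theorem, each value has at most $2^{|A|}$ nonsingular preimages. The entropy of the image of $X$ is therefore at least $3N\ln\ell+\mathbb E\ln|\Delta|-|A|\ln2$. Each added coordinate has entropy $\ln\ell$, so subadditivity gives

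$$h(q_A(X))\ge|A|\ln(\ell^2/4e).$$

Let $s_a=(k_BT/k_a)^{1/2}=b\ell\,(T/\Theta_a)^{1/2}$, and let $A$ attain $W$. Dropping all other constraints bounds the partition function by $p(y_A)\prod_{a\in A}\sqrt{2\pi}\,s_a$, where $p$ is a probability density. By Gibbs' inequality, and because independent noise raises entropy,

$$\mathbb E\ln p(y_A)\le-h(y_A)\le-h(q_A(X)).$$

Since $|A|\le3N$ and $4e\sqrt{2\pi}<28$, the upper bound in Eq. (11) follows.

For the lower bound, divide $\mathbb R^M$ into cells with side $s_a$ in direction $a$. Restrict the partition function to those $x$ for which $q(x)$ is in the same cell as $q(X)$. Jensen's inequality and the average over $g$ give $\Phi\ge-H-(1+\tau)M/2$, where $H$ is the Shannon entropy of the cell containing $q(X)$. We have $H\le\ln\mathcal N$, where $\mathcal N$ is the number of closed cells met by $q(Q)$. We count these cells by a covering argument of the type used in Ref. [19].

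For a dependent set $A$, the image $q_A(Q)$ has measure zero by Sard's theorem. After a generic shift of the cells, the coordinates that lie simultaneously on cell walls therefore always form an independent set.

For each cell that is met, choose a point $x\in Q$ mapped into it for which this set $A$ is largest. Consider the connected component through $x$ of $\{x'\in Q:q_A(x')=q_A(x)\}$. No further coordinate reaches a wall on it, since along a path from $x$ the first such point would give a larger $A$ in the same cell. The set $A$, the wall values and the component thus determine the cell up to $2^{|A|}$ choices.

The range of $q_a$ over $Q$ is at most $4\sqrt3\,b\ell<7b\ell$, so it contains at most $8\max(1,\Theta_a/T)^{1/2}$ wall values. With one slack variable per coordinate, each level set above is the projection of a set defined by quadratic equations in $\mathbb R^{6N}$. By Milnor's theorem [20], such a set has at most $2\cdot3^{6N-1}$ components. Summing over the independent sets gives

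$$\mathcal N\le2^M\,16^{3N}\,3^{6N}e^{W/2},$$

which proves the lower bound.

Finally, at fixed $\tau$, $X$, $g$ and $x$, we have $de_a/d\ln T=-(e_a+\sqrt\tau g_a)/2$. Equation (9) then gives $2\,d\Phi/d\ln T=R$, while $dW/d\ln T=-r(T)$. Equation (12) follows by applying Eq. (11) at $T_1$ and $T_2$. ∎

We now apply these results to the oxides. Let the bonds and the intratetrahedral angles have Keating stiffness $k$, and let the set O of oxygen angles have stiffness $\kappa k$ with $\kappa<1$. Let $r_0$ be the rank without the oxygen angles. Then

$$0\le\sum_{a\in\rm O}w_a-(r-r_0)\le\frac{M\ln2+6N\ln(14b/\ell)}{\ln(1/\kappa)} .\tag{14}$$

To prove this, choose units with $k=1$, and write $B=\partial q/\partial x$. The product of the nonzero eigenvalues of $J^TJ$ is

$$\Xi(\kappa)=\sum_{|A|=r}\kappa^{|A\cap{\rm O}|}\det B_AB_A^T .$$

Its logarithm is convex in $\ln\kappa$, with slope $\sum_{\rm O}(1-\Pi_{aa})$, and the lowest power of $\kappa$ is $r-r_0$. The slope thus exceeds $r-r_0$ by a nonnegative amount. By convexity this amount is at most $[\ln\Xi(1)-\ln\det B_AB_A^T]/\ln(1/\kappa)$, where $A$ is an independent set realizing the lowest power. Hadamard's inequality gives $\Xi(1)\le2^M(6b^2)^r$. Using $\det B_AB_A^T\ge\Delta^2$ and Eq. (13), we obtain Eq. (14).

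Soft oxygen angles therefore count only for the $r-r_0$ rigid-unit modes that they remove, and not for one constraint each. Suppose that the tetrahedra alone make the network rigid up to surface terms, as their Maxwell count suggests. The mean oxygen weight then vanishes for large networks as $\kappa\to0$. By Eq. (4), the oxygen width is static and is set by $T_f$. The value $n_c=3$ proposed in Refs. [2,3] is thus obtained *even if oxygen bending is not thermally broken*.

The same law applies to Ge$_x$Se$_{1-x}$, where $x$ now denotes the composition. Counting all six angles at each Ge, and neglecting surface terms, $M=(2+6x)N$. The six angles satisfy one geometric identity, which is a local self-stress. If there are $sN$ further redundancies, then $M-r=(x+s)N$, and $r\le3N$ forces $s\ge5x-1$. Theorem 1 gives the low-temperature averages

$$\bar v=1-\frac{x+s}{2+6x},\qquad \bar u=1+\Big(\frac{T_f}{T}-1\Big)\frac{x+s}{2+6x}.\tag{15}$$

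At minimal redundancy, the fraction in Eq. (15) is $1/26$, $1/16$, $1/7$ and $1/4$ for GeSe$_9$, GeSe$_4$, GeSe$_3$ and GeSe$_2$. For $s=0$, every bond and every Se angle has $w_a=1$, so its width does not depend on composition.

Adding constraints enlarges $\mathcal S$ and can only lower the existing weights. Thermal widths then shrink, while total widths grow for $T<T_f$. This agrees with the direction of the broadening reported in Ref. [3]. It also predicts that the broadening due to redundancy is static, and that it disappears at $T=T_f$. We do not derive its distribution among the distance-ordered PBADs.

In summary, the fluctuations of bonds and angles determine the number of independent constraints of a nonlinear network, provided that their thermal and static parts are separated. Equation (5) replaces the empirical threshold for stiff constraints, and Eq. (12) extends the count to constraints that break on heating. These are theorems about the model of Eqs. (1) and (2), which has fixed bonding, generic rest values and cages in place of nonbonded forces. The proof of Theorem 1 gives no numerical value for $T_0$, and the constants in Eqs. (12) and (14) are too large to serve as laboratory error bars. The accuracy of Eq. (4) for real glasses remains to be tested, by separating time fluctuations from frozen distortions in molecular dynamics trajectories.

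---

[1] J. C. Phillips, J. Non-Cryst. Solids **34**, 153 (1979); M. F. Thorpe, J. Non-Cryst. Solids **57**, 355 (1983).

[2] M. Zhang and P. Boolchand, Science **266**, 1355 (1994).

[3] M. Bauchy, M. Micoulaut, M. Celino and C. Massobrio, arXiv:1007.1063; extended version with S. Le Roux and M. Boero, Phys. Rev. B **84**, 054201 (2011).

[4] M. Bauchy and M. Micoulaut, J. Non-Cryst. Solids **357**, 2530 (2011).

[5] M. Bauchy, arXiv:1506.06483; see also the review arXiv:2005.04603.

[6] Y. Bar-Sinai and E. Bouchbinder, Phys. Rev. E **91**, 060103 (2015).

[7] L. Yan, G. Düring and M. Wyart, Proc. Natl. Acad. Sci. USA **110**, 6307 (2013); L. Yan and M. Wyart, Phys. Rev. E **92**, 022310 (2015).

[8] M. Mannattil, J. M. Schwarz and C. D. Santangelo, Phys. Rev. Lett. **128**, 208005 (2022).

[9] G. G. Naumis, Phys. Rev. E **71**, 026114 (2005).

[10] P. K. Gupta and J. C. Mauro, J. Chem. Phys. **130**, 094503 (2009).

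[11] D. J. Jacobs, S. Dallakyan, G. G. Wood and A. Heckathorne, Phys. Rev. E **68**, 061109 (2003).

[12] P. N. Keating, Phys. Rev. **145**, 637 (1966).

[13] D. J. Jacobs and M. F. Thorpe, Phys. Rev. Lett. **75**, 4051 (1995).

[14] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981).

[15] Y. Wu and S. Verdú, IEEE Trans. Inf. Theory **57**, 4857 (2011).

[16] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford University Press, 2000), Theorem 2.83.

[17] J. Edmonds, Math. Program. **1**, 127 (1971).

[18] W. Lück, Geom. Funct. Anal. **4**, 455 (1994).

[19] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis* (Springer, 2004).

[20] J. Milnor, Proc. Am. Math. Soc. **15**, 275 (1964).
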